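\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\Y{{\mathcal Y}}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Lip{\operatorname{Lip}}
\def\Hyp{\operatorname{Hyp}}
\def\BCC{\operatorname{BCC}}
\def\vol{\operatorname{vol}}
\def\Min{\operatorname{Min}}

\title[A short proof of co-compactness of $\Min(\phi)$]{A short proof of co-compactness for the train tracks of a relatively irreducible automorphism}
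\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a free product $G=G_1*\dots*G_k*F_r$, with no restriction on the factors $G_i$, and an automorphism $\phi$ which is irreducible relative to this decomposition and grows exponentially. Francaviglia, Martino and Syrigos proved that $\langle\phi\rangle$ acts co-compactly on the points of co-volume one that $\phi$ displaces least in relative outer space.

We give a short and direct proof of their theorem. Up to the action of $\phi$, every such point is reached from one fixed train track by boundedly many folds, and the attracting tree leaves only finitely many choices for each fold. The argument makes no use of North-South dynamics, Nielsen paths or the inverse of a train track map. Local finiteness of the minimally displaced set, which was an ingredient of the original proof, follows as a corollary.
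\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\textbf{Overview.}
An automorphism of a free group becomes irreducible once we work relative to a maximal invariant free factor system. It then acts on a relative outer space in the sense of Guirardel and Levitt~\cite{GL}. There it has train track representatives, and the points supporting them are those that it moves least in the Lipschitz metric~\cite{FM15}. This set of points, the Min-Set, plays the part of an axis.

A relative outer space is in general not locally compact, and a bounded set can meet infinitely many simplices. Nevertheless, Francaviglia, Martino and Syrigos~\cite{FMS3} showed that the automorphism acts co-compactly on its Min-Set. The purpose of this paper is to prove their theorem by elementary means.

\medskip

\textbf{Main Results of the Paper.} (The terminology is recalled in Section~\ref{prelim}.)

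We write $\O(\G)$ for the outer space of a group $G$ relative to a free factor system $\G$. For $[\phi]\in\Out(\G)$, we write $\lambda(\phi)$ for the minimal displacement, $\Min(\phi)$ for the set where it is attained, and $\Min_1(\phi)$ for the points of $\Min(\phi)$ with co-volume one. The following is the main theorem of~\cite{FMS3}, in its full generality.

\begin{restatable*}{thm}{MainThm}\label{main}
Suppose that $[\phi]\in\Out(\G)$ is $\G$-irreducible and that $\lambda(\phi)>1$. Then $\Min_1(\phi)$ meets only finitely many $\langle\phi\rangle$-orbits of simplices, and it is the union of the $\langle\phi\rangle$-translates of a compact set. In other words, $\langle\phi\rangle$ acts co-compactly on $\Min_1(\phi)$.
\end{restatable*}

The group $G$ need not be countable, powers of $\phi$ may be reducible, and $\phi$ may have periodic hyperbolic conjugacy classes. None of these possibilities needs a separate argument. Besides elementary facts on trees and folds, we quote four basic results: the existence of optimal Lipschitz maps, bounded cancellation between simplicial trees, the existence of one simplicial train track, and the thickness of the Min-Set. They are stated in Theorems~\ref{lipschitz} and~\ref{traintrack}.

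\begin{rem*}
For non-geometric fully irreducible automorphisms of free groups, the theorem follows from the work of Handel and Mosher on the axis bundle~\cite{HM}. A short proof for irreducible automorphisms of free groups is given in~\cite{FMS2}. It relies on the local finiteness of Culler-Vogtmann space and on centralisers being virtually cyclic, and both can fail in the relative setting.

The only earlier proof of the general statement that we know of is the one in~\cite{FMS3}. It obtains a contradiction in the boundary of $\O(\G)$, and uses North-South dynamics, a discreteness theorem for the product of the attracting and repelling trees, a comparison of $\Min(\phi)$ with $\Min(\phi^{-1})$, peak reduction~\cite{FM21}, and the local finiteness theorem of~\cite{FMS1}. A further step reduces the general case to that of a primitive transition matrix. We use none of these. (The discreteness theorem and the comparison of Min-Sets are of interest in their own right, and we do not reprove them.)

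Our route is closer to~\cite{HM}, from which we take the idea of mapping every train track to the attracting tree, isometrically on leaves, and of comparing a fixed train track with those of small co-volume. Handel and Mosher factor one map to the attracting tree through another; they attribute a similar lemma to Los and Lustig, and related results for free products are in~\cite{BGH}. An exact factorisation needs a hypothesis on Whitehead graphs, which in~\cite{HM} is arranged through a study of Nielsen paths. The main simplification here is to ask for less. Our comparison maps need not commute with the maps to the attracting tree. They only have to send each edge over a \emph{fixed finite subtree} of it. This is easy to achieve, and it is enough to control the folds at vertices of infinite valence.
\end{rem*}

\textbf{Applications.}
Since local finiteness is no longer an input, we can deduce it. We recover the local finiteness of the Min-Set, first proved in~\cite{FMS1}, in the following form.

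\begin{restatable*}{cor}{LocFin}\label{locfin}
Under the hypotheses of Theorem~\ref{main}, the intersection of $\Min_1(\phi)$ with any ball of the symmetric Lipschitz metric lies in finitely many simplices.
\end{restatable*}

\medskip

\noindent
\textbf{Strategy of the Proof of Theorem~\ref{main}.}

We fix a simplicial train track map $f:X\to X$ for $\phi$, with attracting tree $T$.
\begin{enumerate}
\item After rescaling, every $Y\in\Min(\phi)$ has a map to $T$ which is isometric on edges (Proposition~\ref{normalise}). Moving $Y$ by a power of $\phi$, we may suppose that its co-volume is small but bounded below.
\item The image in $T$ of each path $f^n(e)$ lifts isometrically to $Y$ (Lemma~\ref{lift}). By bounded cancellation, all lifts of an edge of $X$ have the same midpoint (Lemma~\ref{midpoint}).
\item Irreducibility lets us join these midpoints by chains of lifts, following a pattern that does not depend on $Y$. We obtain a uniformly Lipschitz map $X\to Y$ under which each edge lies over a fixed finite subtree of $T$ (Proposition~\ref{compare}).
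\item This map is a composition of boundedly many collapses and folds. Vertex groups act freely on directions in $T$, so each move is one of finitely many (Lemma~\ref{folds}). Hence $Y$ lies in one of finitely many simplices.
\end{enumerate}

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{prelim} fixes notation, states the results we quote, and constructs $T$.
\item Section~\ref{maps} contains the first step and the lifting of the paths $f^n(e)$.
\item Section~\ref{comparison} constructs the maps $X\to Y$.
\item Section~\ref{cocompact} counts folds and proves the theorem.
\item Section~\ref{applications} deduces local finiteness.
\end{itemize}

\section{Terminology and Preliminaries}\label{prelim}

\subsection{Relative Outer Space}
Throughout, $\G$ is a free factor system of $G$, given by a decomposition $G=G_1*\dots*G_k*F_r$ in which the $G_i$ are arbitrary non-trivial groups.

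\begin{defn}
A point of $\O(\G)$ is a minimal simplicial metric $G$-tree, taken up to equivariant isometry, such that:
\begin{itemize}
\item no non-trivial element of $G$ preserves an edge;
\item the non-trivial vertex stabilisers $G_v$ are exactly the conjugates of the $G_i$;
\item every \emph{free} vertex, that is, every vertex with trivial stabiliser, has valence at least three.
\end{itemize}
The co-volume $\vol(Y)$ is the total length of $G\backslash Y$, and $\O_1(\G)$ is the set of points of co-volume one. The \emph{simplex} of $Y$ consists of the trees obtained by giving other positive lengths to its orbits of edges.
\end{defn}

We fix a number $N$ which bounds the numbers of orbits of edges and of vertices for all trees in $\O(\G)$. A non-trivial element of a conjugate of some $G_i$ fixes exactly one point of each such tree. The elements lying in no conjugate of any $G_i$ form the set $\Hyp(\G)$, and they have positive translation length $\ell_Y(g)$.

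The usual topologies on $\O_1(\G)$ (length function, Gromov, Lipschitz and simplicial) all restrict to the Euclidean one on a simplex together with its faces in $\O_1(\G)$. Our compact set will lie in finitely many of these, so the choice of topology does not matter.

The length of a segment $J$ is denoted by $|J|$. A \emph{finite subtree} of an $\R$-tree is a connected union of finitely many segments. We will use the following standard observation several times.

\begin{rem}\label{coherent}
Let $G$ act isometrically on an $\R$-tree. Suppose that an oriented segment contains non-degenerate subsegments $J$ and $gJ$ with disjoint interiors, and that $g:J\to gJ$ respects the orientation. Then $g$ is hyperbolic, its axis contains $J$ and $gJ$, and its translation length is the distance between their initial points. In a tree of $\O(\G)$, any segment with more than $2N$ edges contains such a pair of edges.
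\end{rem}

\subsection{Stretching factors and bounded cancellation}
Let $\Aut(\G)$ be the group of automorphisms permuting the conjugacy classes of the $G_i$, and let $\Out(\G)$ be its image in $\Out(G)$. For $\phi\in\Aut(\G)$, the point $Y\phi$ is the tree $Y$ with $g$ acting as $\phi(g)$. We set
$$\Lambda(Y,Z)=\sup_{g\in\Hyp(\G)}\frac{\ell_Z(g)}{\ell_Y(g)},\qquad
\lambda(\phi)=\inf_{Y\in\O(\G)}\Lambda(Y,Y\phi).$$
The \emph{Min-Set} $\Min(\phi)$ is the set where the infimum is attained, and $\Min_1(\phi)=\Min(\phi)\cap\O_1(\G)$.

A \emph{representative} of $\phi$ on $Y$ is an equivariant Lipschitz map $Y\to Y\phi$. Equivalently, it is a Lipschitz map $u:Y\to Y$ with $u(gy)=\phi(g)u(y)$. A map is \emph{straight} if it sends each edge at constant speed onto a segment, which may be a point.

The \emph{bounded cancellation constant} of a map $u$ between $\R$-trees is
$$\BCC(u)=\sup\{d(u(c),[u(a),u(b)]) : c\in[a,b]\}.$$
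It changes by at most $2D$ if $u$ is replaced by a map at uniform distance $D$, and
\begin{equation}\label{composition}
\BCC(u'u)\leq \BCC(u')+\Lip(u')\BCC(u).
\end{equation}

\begin{thm}\label{lipschitz}
Let $Y,Z\in\O(\G)$.
\begin{enumerate}
\item \textup{(\cite{FM15})} There is a straight equivariant map $Y\to Z$ with Lipschitz constant $\Lambda(Y,Z)$.
\item \textup{(\cite{BFH,Horbez})} Every straight equivariant map $u:Y\to Z$ satisfies $\BCC(u)\leq\Lip(u)\vol(Y)$.
\end{enumerate}
\end{thm}

The second statement needs no hypothesis on the $G_i$. Indeed, after pulling back the metric of $Z$, the map is a finite composition of folds, and the bounded cancellation constant of a fold is at most the co-volume that it removes.

\subsection{Irreducible automorphisms and train tracks}

\begin{defn}
The class $[\phi]$ is \emph{$\G$-reducible} if there are $Y\in\O(\G)$, a representative $u$ of $\phi$ on $Y$, and a proper $G$-invariant sub-forest $S\subset Y$ such that $u(S)\subseteq S$ and $S$ contains the axis of a hyperbolic element. Otherwise it is \emph{$\G$-irreducible}.
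\end{defn}

From now on, $[\phi]$ is $\G$-irreducible and $\lambda=\lambda(\phi)>1$. By Remark~\ref{coherent}, a $G$-invariant sub-forest containing arbitrarily long segments contains an axis. So the definition gives the following.

\begin{lem}\label{irreducible}
Let $u$ be a representative of $\phi$ on $Y\in\O(\G)$, and let $S$ be a $G$-invariant sub-forest with $u(S)\subseteq S$. If $S$ contains arbitrarily long segments, then $S=Y$.
\end{lem}

\begin{thm}[{\cite[Section~8]{FM15}; for (2) see also \cite[Section~5]{FM20}}]\label{traintrack}\
\begin{enumerate}
\item There are $X\in\Min_1(\phi)$ and a representative $f:X\to X$ of $\phi$ sending vertices to vertices, such that each $f^n$ maps each edge homothetically, with ratio $\lambda^n$, onto a segment.
\item There is $\epsilon>0$ such that $\ell_Y(g)\geq\epsilon\vol(Y)$ for all $Y\in\Min(\phi)$ and $g\in\Hyp(\G)$.
\end{enumerate}
\end{thm}

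\begin{nt}
We fix $X$, $f$ and $\epsilon$ as in this theorem. A \emph{tile} is a $G$-translate of a segment $f^n(e)$, where $e$ is an edge of $X$ and $n\geq0$. Tiles are edge paths, and $f$ maps tiles onto tiles.
\end{nt}

\begin{lem}\label{tiles}
For any edges $e,e'$ of $X$, some $f^n(e)$ contains a translate of $e'$. Moreover, every edge lies in the interior of a tile.
\end{lem}
\begin{proof}
For the first claim, apply Lemma~\ref{irreducible} to the union of the translates of the $f^n(e)$. For the second, take $e$ to be an edge in the interior of some long tile $\sigma$. Then $f^n(e)$ lies in the interior of the tile $f^n(\sigma)$.
\end{proof}

\subsection{The attracting tree}
We recall the standard construction (see~\cite{GJLL}). The pseudo-metrics $\lambda^{-n}d_X(f^n(x),f^n(y))$ on $X$ decrease to a $G$-invariant pseudo-metric. The associated metric space is connected and $0$-hyperbolic, so it is an $\R$-tree. Let $T$ be its \emph{completion}.

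The natural map $\pi_X:X\to T$ is equivariant and $1$-Lipschitz, has dense image, and is isometric on every tile. Since $f$ is onto, it induces a bijective homothety $H:T\to T$ of ratio $\lambda$, with
$$H\pi_X=\pi_Xf\qquad\text{and}\qquad Hg=\phi(g)H\quad\text{for all }g\in G.$$

\begin{lem}\label{attracting}\
\begin{enumerate}
\item $\BCC(\pi_X)$ is finite.
\item There are an edge $e_0$ of $X$ and an element $g_0\in G$ such that $\ell_T(g_0)=\ell_X(g_0)>0$ and the axis of $g_0$ in $T$ contains $\pi_X(e_0)$.
\item A non-trivial subgroup of a conjugate of some $G_i$ fixes exactly one point of $T$, and acts freely on the directions at that point.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In a tree, the distance from $c$ to $[a,b]$ is $\frac12(d(a,c)+d(c,b)-d(a,b))$. So the bound $\lambda^{-n}\BCC(f^n)\leq\vol(X)$ of Theorem~\ref{lipschitz} passes to the limit.

(2) Apply Remark~\ref{coherent} to a long tile and to its isometric image in $T$.

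(3) Let $t\neq1$ fix the vertex $v$ of $X$. The only point of $X$ fixed by $\phi^n(t)$ is $f^n(v)$, so
$$d_X(f^n(x),f^n(tx))=2d_X(f^n(x),f^n(v))\qquad\text{for all }x\in X.$$
Passing to the limit and using density, we get $d_T(q,tq)=2d_T(q,\pi_X(v))$ for all $q\in T$. Thus $t$ fixes only $\pi_X(v)$. It fixes no direction there, since it would then fix a non-degenerate segment.
\end{proof}

The third statement is a special case of the Arc Stabiliser Lemma of~\cite{FMS3}.

\section{Minimally displaced points map to the attracting tree}\label{maps}

\subsection{Normalised points}
Let $Y\in\O(\G)$ and let $\pi:Y\to T$ be an equivariant $1$-Lipschitz map. We call a segment $[a,b]\subset Y$ \emph{taut} if $d_T(\pi(a),\pi(b))=d_Y(a,b)$, or equivalently if $\pi$ is isometric on it. Translates and subsegments of taut segments are taut.

\begin{rem}\label{taut}
Suppose that $u:Y\to Y$ is $\lambda$-Lipschitz and $\pi u=H\pi$. If $[a,b]$ is taut, then
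$$\lambda d_Y(a,b)=d_T(\pi u(a),\pi u(b))\leq d_Y(u(a),u(b))\leq\lambda d_Y(a,b).$$
The same holds for every subsegment. Hence $u$ maps a taut segment homothetically, with ratio $\lambda$, onto a taut segment.
\end{rem}

\begin{defn}
A point $Y\in\Min(\phi)$ is \emph{normalised} if it is equipped with a $\lambda$-Lipschitz representative $f_Y$ of $\phi$ and an equivariant map $\pi_Y:Y\to T$ such that:
\begin{enumerate}[(i)]
\item $\pi_Yf_Y=H\pi_Y$;
\item $\pi_Y$ is isometric on every edge;
\item $\BCC(\pi_Y)\leq\frac{\lambda}{\lambda-1}\vol(Y)$.
\end{enumerate}
\end{defn}

The next proposition is a variant of the stable map of~\cite[Section~2.14]{FMS3}. We construct it by the contraction argument that is commonly used to find semi-conjugacies to expanding maps.

\begin{prop}\label{normalise}
Every point of $\Min(\phi)$ can be normalised after rescaling. Moreover, if $Y$ is normalised, then $\lambda^{-n}Y\phi^n$ can be normalised without further rescaling, for every $n\in\Z$.
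\end{prop}
\begin{proof}
Let $Y\in\Min(\phi)$. By Theorem~\ref{lipschitz} there are a straight $\lambda$-Lipschitz representative $f_Y$ of $\phi$ on $Y$ and a straight equivariant map $u:Y\to X$. Define equivariant maps $Y\to T$ by
$$\pi_0=\pi_Xu,\qquad \pi_{n+1}=H^{-1}\pi_nf_Y.$$
Their Lipschitz constants do not increase. The uniform distance between $\pi_0$ and $\pi_1$ is finite because $G\backslash Y$ is compact, and the distance between $\pi_n$ and $\pi_{n+1}$ is at most $\lambda^{-n}$ times as large. As $T$ is complete, the $\pi_n$ converge uniformly to an equivariant Lipschitz map $\pi=\pi_Y$ satisfying (i). It is not constant, since $G$ fixes no point of $T$. We rescale $Y$ so that $\Lip(\pi)=1$.

\medskip

\noindent\emph{Proof of (iii).} The map $\pi$ is at finite distance from $\pi_Xu$, so $\BCC(\pi)$ is finite. By~\eqref{composition} and Theorem~\ref{lipschitz},
$$\lambda\BCC(\pi)=\BCC(H\pi)=\BCC(\pi f_Y)\leq\BCC(\pi)+\lambda\vol(Y).$$

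\noindent\emph{Some edge is taut.} If not, there is $\theta<1$ such that $d_T(\pi(a),\pi(b))\leq\theta d_Y(a,b)$ whenever $[a,b]$ is an edge. Any segment consists of whole edges and at most two partial edges, so
$$d_T(\pi(a),\pi(b))\leq\theta d_Y(a,b)+2\vol(Y)\qquad\text{for all }a,b\in Y.$$
Apply this to $f_Y^n(a)$ and $f_Y^n(b)$, divide by $\lambda^n$, and let $n\to\infty$. We get $\Lip(\pi)\leq\theta$, a contradiction.

\medskip

\noindent\emph{Every edge is taut.} Let $S$ be the union of the edges $e$ such that, for every $R$, some taut segment contains $e$ and extends at least $R$ beyond it on both sides. By Remark~\ref{taut} and the previous step, there are arbitrarily long taut segments. There are finitely many orbits of edges, so $S$ is non-empty. By the same remark, if $e$ is an edge of $S$, then every edge sharing a non-degenerate segment with $f_Y(e)$ belongs to $S$. Thus $f_Y(S)\subseteq S$, and $S$ contains the segments $f_Y^n(e)$ of length $\lambda^n|e|$. Lemma~\ref{irreducible} gives $S=Y$, which proves (ii).

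\medskip

For the last claim, equip $\lambda^{-n}Y\phi^n$ with the maps $f_Y$ and $H^{-n}\pi_Y$.
\end{proof}

\subsection{Lifting tiles}
Let $Y$ be normalised and let $J$ be a subsegment of a tile. A \emph{lift} of $J$ to $Y$ is a taut segment $J'\subset Y$ with $\pi_Y(J')=\pi_X(J)$.

\begin{lem}\label{lift}
Every tile has a lift to every normalised $Y$.
\end{lem}
\begin{proof}
If $J$ has a lift, then so do its subsegments and its translates. So does $f(J)$: if $J'$ lifts $J$, then $f_Y(J')$ is taut by Remark~\ref{taut}, and its image is $H\pi_X(J)=\pi_Xf(J)$.

Let $e_0$ and $g_0$ be as in Lemma~\ref{attracting}. The set $\pi_Y(Y)$ is connected and invariant, so it contains the axis of $g_0$. Hence $\pi_X(e_0)$ is contained in the image of a segment of $Y$, and is covered by the images of finitely many edges. One of these images overlaps it in a non-degenerate segment. Since edges of $Y$ are taut, a non-degenerate subsegment $J$ of $e_0$ has a lift.

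For large $n$, the segment $f^n(J)$ contains an edge, so some edge has a lift. By Lemma~\ref{tiles} every edge has a lift, and therefore so does every tile.
\end{proof}

\section{Uniform maps from a fixed train track}\label{comparison}

\subsection{Whitehead graphs}
For a vertex $v$ of $X$, let $W_v$ be the graph whose vertices are the edges of $X$ at $v$, two of them being adjacent if some tile contains both. The group $G_v$ acts on $W_v$. By Lemma~\ref{tiles}, $W_v$ has no isolated vertices.

For free groups, irreducibility forces these graphs to be connected, by a blow-up argument going back to~\cite{BH} (see also~\cite{BFH,Kap}). In our setting connectivity can fail. For instance, $W_v$ has countable valence, so it is disconnected when $G_v$ is uncountable. The same blow-up gives the following substitute; compare the Whitehead graphs for free products in~\cite{GH}.

\begin{lem}\label{whitehead}
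If $v$ is free, then $W_v$ is connected. If $v$ is not free, then every component of $W_v$ has non-trivial stabiliser in $G_v$.
\end{lem}
\begin{proof}
Call a component $c$ of $W_v$ \emph{loose} if $c\neq W_v$ and its stabiliser in $G_v$ is trivial. The lemma says that there are no loose components. Suppose that there is one.

For every $v$ and every loose component $c$ of $W_v$, detach the edges of $c$ from $v$, attach them to a new vertex $v_c$, and join $v_c$ to $v$ by a new edge of length one. If $c$ is not loose, put $v_c=v$. We obtain a $G$-tree $\hat X$ with trivial edge stabilisers, in which the new vertices are free. It is minimal, because $X$ is minimal and each new edge separates two old ones.

Let $S\subsetneq\hat X$ be the union of the old edges. Its vertices are the $v_c$, and those that are free have valence at least three in $\hat X$. After erasing any free vertices of valence two, we therefore have $\hat X\in\O(\G)$, with $S$ a sub-forest. Consecutive edges of a tile are still adjacent in $S$. So every tile has a copy in $S$, and $S$ contains arbitrarily long segments.

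Since $f$ maps tiles onto tiles, sending an edge at $v$ to the first edge of its image defines a map of graphs $W_v\to W_{f(v)}$. It takes each component $c$ into a component $c'$, and $\phi$ takes the stabiliser of $c$ into that of $c'$. Set
$$\hat f(v_c)=f(v)_{c'}.$$
This is well defined. Indeed, if $v_c=v_d$ with $c\neq d$, then $c$ and $d$ have non-trivial stabilisers. Then so do $c'$ and $d'$, and $f(v)_{c'}=f(v)=f(v)_{d'}$. For an old vertex $v\notin S$, set $\hat f(v)=f(v)$. Extend $\hat f$ at constant speed over the old and new edges, before erasing vertices.

The result is a representative of $\phi$ which sends each old edge $e$ onto the copy of $f(e)$ in $S$. Hence $\hat f(S)\subseteq S$, contradicting Lemma~\ref{irreducible}.
\end{proof}

\subsection{The comparison maps}

\begin{nt}\label{family}
Fix $V>0$ so small that $\frac{\lambda}{\lambda-1}V<|e|/2$ for every edge $e$ of $X$. Let $\Y$ be the family of normalised points $Y$ with
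$$V/\lambda\leq\vol(Y)\leq V.$$
By Proposition~\ref{normalise}, every point of $\Min(\phi)$ is carried into $\Y$ by a power of $\phi$ and a rescaling.
\end{nt}

\begin{lem}\label{midpoint}
Let $Y\in\Y$ and let $e$ be an edge of $X$. All lifts of $e$ to $Y$ have the same midpoint, which we denote by $\mu_Y(e)$. The map $\mu_Y$ is equivariant. If $e$ and $e'$ are adjacent in some $W_v$, then $[\mu_Y(e),\mu_Y(e')]$ is taut and its image lies in $\pi_X(e\cup e')$.
\end{lem}
\begin{proof}
Let $[a,b]$ and $[a',b']$ be lifts of $e$, with $\pi_Y(a)=\pi_Y(a')$ and $\pi_Y(b)=\pi_Y(b')$, and let $m$ be the midpoint of $[a,b]$. Every point of $\pi_Y([a,a'])$ is within $\BCC(\pi_Y)<|e|/2$ of $\pi_Y(a)$, so $m\notin[a,a']$. Likewise $m\notin[b',b]$. Since
$$[a,b]\subseteq[a,a']\cup[a',b']\cup[b',b],$$
we have $m\in[a',b']$. As $\pi_Y$ is isometric on $[a',b']$, the point $m$ is its midpoint.

Equivariance follows from this uniqueness. For the last claim, use Lemma~\ref{lift} to lift a tile containing $e\cup e'$.
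\end{proof}

\begin{prop}\label{compare}
There are a constant $C$ and an equivariant choice of a finite subtree $\tau(e)\subset T$ for each edge $e$ of $X$, with the following property. For every $Y\in\Y$ there is a straight equivariant map $h_Y:X\to Y$ such that, for every edge $e$,
$$|h_Y(e)|\leq C\qquad\text{and}\qquad\pi_Yh_Y(e)\subseteq\tau(e).$$
\end{prop}
\begin{proof}
We first make some choices in $X$. For each free vertex $v$, choose equivariantly an edge $e_v$ at $v$. For each edge $e$ and each endpoint $v$ of $e$, Lemma~\ref{whitehead} provides a path $e=e_1,e_2,\dots,e_q$ in $W_v$ such that:
\begin{itemize}
\item $e_q=e_v$, if $v$ is free;
\item $e_q=te$ for some $1\neq t\in G_v$, if $v$ is not free.
\end{itemize}
The pairs $(e,v)$ form finitely many free orbits. So we can choose these paths equivariantly, and then $q$ is bounded by some $Q$. Let $\tau(e)$ be the image under $\pi_X$ of the union of the edges occurring in the two paths chosen for $e$.

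Now let $Y\in\Y$. If $v$ is free, put $h_Y(v)=\mu_Y(e_v)$. Otherwise, let $h_Y(v)$ be the vertex of $Y$ fixed by $G_v$. Extend $h_Y$ to a straight map.

Given $(e,v)$, concatenate the segments $[\mu_Y(e_i),\mu_Y(e_{i+1})]$. By Lemma~\ref{midpoint}, this gives a path starting at $\mu_Y(e)$, of length at most $Q\vol(X)$, whose image in $T$ lies in $\tau(e)$. This path contains $h_Y(v)$. If $v$ is free, it ends there. If not, it joins $\mu_Y(e)$ to $t\mu_Y(e)$, and so it passes through the unique fixed point of $t$.

The union of the paths given by the two endpoints of $e$ is connected and contains both ends of the segment $h_Y(e)$. It therefore contains $h_Y(e)$, and we can take $C=2Q\vol(X)$.
\end{proof}

\section{Co-compactness of the Min-Set}\label{cocompact}

\subsection{Finitely many ways to fold}
The bound on $|h_Y(e)|$ alone does not confine $Y$ to finitely many simplices, since an edge at a vertex $v$ could be folded with any of the $G_v$-translates of another edge. The subtrees $\tau(e)$ exclude all but finitely many of these folds. The underlying observation, that at most one twist of a given turn can be illegal, also appears in~\cite{FMS1}. For folds of graphs and of $G$-trees we refer to~\cite{Stallings,BF}.

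\begin{defn}
A \emph{pattern} $(Z,\tau)$ consists of a simplicial $G$-tree $Z$ whose unoriented edges form finitely many free orbits, and an equivariant choice of a finite subtree $\tau(e)\subset T$ for each edge $e$ of $Z$. No metric on $Z$ is given.

The pattern \emph{carries} a normalised point $Y$ if there is an equivariant simplicial map $h$ from $Z$ to a subdivision of $Y$ such that $\pi_Yh(e)\subseteq\tau(e)$ for every edge $e$. We allow $h$ to collapse edges.
\end{defn}

\begin{lem}\label{folds}
The normalised points carried by a given pattern lie in finitely many simplices.
\end{lem}
\begin{proof}
We use induction on the number of orbits of edges of $Z$. Let $Y$ be carried by $(Z,\tau)$, by means of $h$. If $h$ is injective, then it is an isomorphism onto a subdivision of $Y$, by minimality. In this case $Z$ determines the simplex of $Y$.

Otherwise $h$ is not locally injective, because $Z$ and $Y$ are trees. So one of the following holds.
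\begin{enumerate}[(a)]
\item The map $h$ collapses an edge $e'$. Let $Z'$ be obtained from $Z$ by collapsing the orbit of $e'$.
\item Two distinct edges $e,e'$ at a vertex $z$ are mapped to the same edge. They lie in different orbits, since no non-trivial element preserves an edge of $Y$. Let $Z'$ be obtained by folding $e'$ onto $e$ equivariantly.
\end{enumerate}
In both cases $h$ factors through the tree $Z'$, whose edges are identified with the edges of $Z$ outside the orbit of $e'$. Restricting $\tau$ to these edges gives a pattern which carries $Y$ and has fewer orbits of edges. By induction, it is enough to show that only finitely many $Z'$ arise as $Y$ varies.

This is clear in case (a). In case (b), we may take $(e,z)$ from a finite set of orbit representatives. We may also write $e'=te''$, where $t\in G_z$ and $e''$ belongs to a finite set of representatives for the $G_z$-orbits of edges at $z$. It remains to show that there are finitely many possibilities for $t$, and we may assume that $G_z\neq1$.

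The group $G_z$ fixes $h(z)$, so it lies in a conjugate of some $G_i$. By Lemma~\ref{attracting}, it fixes a unique point $p\in T$ and acts freely on the directions at $p$. The point $p$ does not depend on $Y$, and it equals $\pi_Yh(z)$. Since $\pi_Y$ is isometric on edges,
$$\pi_Yh(e)=t\,\pi_Yh(e'')$$
is a non-degenerate segment starting at $p$. Thus $t$ takes one of the finitely many directions of $\tau(e'')$ at $p$ to one of the finitely many directions of $\tau(e)$ at $p$. By freeness, only finitely many elements of $G_z$ do so.
\end{proof}

\subsection{Proof of the main theorem}

\MainThm

\begin{proof}
Let $Y\in\Y$, and let $C$, $\tau$ and $h_Y$ be given by Proposition~\ref{compare}. Subdivide $Y$ at the images of the vertices of $X$. It then has at most $2N$ orbits of edges, and hence at most $4N$ orbits of oriented edges.

By Theorem~\ref{traintrack}, every hyperbolic element has translation length at least $\delta=\epsilon V/\lambda$ in $Y$. By Remark~\ref{coherent}, if an oriented segment crosses two oriented edges in the same orbit, then their initial points are at least $\delta$ apart. So for every edge $e$ of $X$, the segment $h_Y(e)$ consists of at most
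$$M=4N(1+C/\delta)$$
edges. The number $M$ does not depend on $Y$.

Thus $h_Y$ becomes simplicial after each edge $e$ of $X$ is equivariantly subdivided into at most $M$ pieces. Assigning $\tau(e)$ to each piece of $e$, we get a pattern that carries $Y$. Up to isomorphism, this pattern depends only on the number of pieces used for each orbit of edges. Hence finitely many patterns carry all of $\Y$, and by Lemma~\ref{folds} the family $\Y$ lies in finitely many simplices $\Delta_1,\dots,\Delta_s$. By the last sentence of Notation~\ref{family}, their $\langle\phi\rangle$-translates cover $\Min(\phi)$. This proves the first claim.

For the second, consider the closed Euclidean simplex of non-negative edge lengths on $\Delta_i$ with sum one. Translation lengths $\ell(g)$ are linear functions on it. So the conditions
$$\ell(g)\geq\epsilon\qquad\text{and}\qquad\ell(\phi(g))\leq\lambda\ell(g)\qquad\text{for all }g\in\Hyp(\G)$$
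define a compact subset $K_i$, which contains $\Min_1(\phi)\cap\Delta_i$. At a point of $K_i$, the first condition shows that the edges of length zero form a forest containing no axis. Collapsing this forest creates no new vertex groups, so it gives a point of $\O_1(\G)$. The second condition shows that this point belongs to $\Min(\phi)$. Therefore $K=K_1\cup\dots\cup K_s$ is a compact subset of $\Min_1(\phi)$ whose translates cover $\Min_1(\phi)$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Local finiteness}
The symmetric Lipschitz metric on $\O_1(\G)$ is $\log D$, where $D(Y,Z)=\Lambda(Y,Z)\Lambda(Z,Y)$. It is invariant under $\Out(\G)$, and both factors are at least one~\cite{FM15}.

\LocFin

\begin{proof}
Let $g_0$ be as in Lemma~\ref{attracting}. For $n\geq0$ we have
$$\ell_X(\phi^n(g_0))\geq\ell_T(\phi^n(g_0))=\lambda^n\ell_T(g_0)=\lambda^n\ell_X(g_0).$$
Hence $D(X,X\phi^n)\geq\lambda^{|n|}$ for all $n\in\Z$. The compact set $K$ constructed above is bounded, so a ball meets only finitely many of the sets $K\phi^n$. These sets cover $\Min_1(\phi)$, and each lies in finitely many simplices.
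\end{proof}

\end{document}
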